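\documentclass[runningheads]{llncs}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{Tight Bicriteria Bounds for Vertex Downgrading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the vertex downgrading problem of Aissi, Chen and Ravi. An attacker spends a budget to lower each vertex of a digraph to one of $k$ levels, the capacity of an arc depends on the levels of its two ends, and the aim is to make the minimum source-sink cut small.
Earlier work loses a factor $2$ in the cut and $4$ in the budget when $k=1$, and factors linear in $k$ in general.
We give a deterministic $(2,2)$-approximation for every $k$. More generally, we obtain factor $\alpha$ in the cut and $\beta$ in the budget whenever $1/\alpha+1/\beta\le 1$. The algorithm shortens the distances of an LP solution until every ball around the source has a cheap cut, and then uses the radius only to control the budget.
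We also show that every pair with $1/\alpha+1/\beta>1$ is NP-hard to achieve, already for vertex interdiction with unit costs and for network flow interdiction, provided that a gap version of Balanced Separator is NP-hard. This premise follows from the Small Set Expansion Hypothesis. It also follows, with no complexity hypothesis, from a recent preprint on Uniform Sparsest Cut.
\end{abstract}

\section{Introduction}

How much damage can a limited attack do to a network? In an interdiction problem, an attacker pays to alter a graph, after which a defender solves an optimization problem on what remains. We consider the classical case where the defender sends a maximum flow from $s$ to $t$~\cite{Phillips,Wood}, so that the attacker wants a small minimum $st$-cut. Our attacker acts on vertices.

Throughout, $G=(V(G),A(G))$ is a digraph with $n$ vertices, a source $s$ and a sink $t$. An $st$-cut is a set of arcs meeting every directed path from $s$ to $t$. We write $\delta^+(S)$ for the arcs leaving a vertex set $S$, and $\delta(S)$ for its analogue in undirected graphs. All costs and budgets are nonnegative rationals. The simplest attack removes vertices.

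\begin{problem}
\textbf{Weighted Network Vertex Interdiction Problem (WNVIP).} Arcs have cut costs, vertices have interdiction costs, and $b$ is a budget. Delete vertices other than $s,t$, of total interdiction cost at most $b$, so that the cheapest $st$-cut of the remaining graph is as cheap as possible. If all costs of both kinds equal $1$, the problem is called \textbf{NVIP with unit costs}.
\end{problem}

Aissi, Chen and Ravi~\cite{ACR19} introduced a model in which a vertex is weakened by degrees. Bringing $v$ to level $i\in\{0,\dots,k\}$ costs $r_i(v)$, where $0=r_0(v)\le r_1(v)\le\dots\le r_k(v)$. Cutting $e=uv$ when $u$ and $v$ are at levels $i$ and $j$ costs $c_{i,j}(e)$. The only assumption on these costs is monotonicity:
\[
c_{i',j'}(e)\ge c_{i,j}(e)\qquad\text{whenever } i'\le i \text{ and } j'\le j .
\]
For $L:V(G)\to\{0,\dots,k\}$ and $F\subseteq A(G)$, let $r^L=\sum_v r_{L(v)}(v)$ and $c^L(F)=\sum_{uv\in F}c_{L(u),L(v)}(uv)$.

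\begin{problem}
\textbf{Network Vertex Leveling Downgrading Problem (NVLDP).} Given a budget $b$, minimize $c^L(F)$ over all $st$-cuts $F$ and all maps $L$ with $L(s)=L(t)=0$ and $r^L\le b$. The case $k=1$ is the \textbf{Network Vertex Downgrading Problem (NVDP)}.
\end{problem}

We denote the optimal value by $\opt$. The problems are related as follows (cf.~\cite{ACR19}).
\begin{enumerate}
\item An undirected instance of WNVIP is equivalent to the directed instance that has both orientations of each edge.
\item WNVIP is the case of NVDP in which an arc is free as soon as one of its ends is downgraded.
\item For each $k\ge1$, NVDP is the case of NVLDP in which levels $1,\dots,k$ are identical.
\end{enumerate}
We therefore give our algorithm for NVLDP and our lower bounds for undirected interdiction.

\subsection*{Related Works.}

\begin{definition}
For $\alpha,\beta\ge1$, an \textbf{$(\alpha,\beta)$-approximation} is a polynomial time algorithm that spends at most $\beta b$ and returns a cut of cost at most $\alpha\cdot\opt$. Here $\opt$ refers to the original budget $b$.
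\end{definition}

Aissi, Chen and Ravi~\cite{ACR19} gave a $(4,4)$-approximation for NVDP and a $(4k,4k)$-approximation for NVLDP. They also showed how to test whether $\opt=0$ in NVDP. Their journal version~\cite{ACR23} lowers the factor on the cut for NVDP to $2$ and keeps the factor $4$ on the budget, which is $(2,4)$ in our notation. It also allows one factor to be improved at the expense of the other. We know of no later improvement, and of no guarantee for NVLDP that is independent of $k$.

In Network Flow Interdiction (NFI), the graph is undirected and the attacker deletes edges. Burch \textit{et al.}~\cite{Burch} gave an algorithm that, for any $\epsilon>0$, achieves either $(1+\epsilon,1)$ or $(1,1+1/\epsilon)$. The same holds for WNVIP~\cite{CMVZ,ACR19}. Since the user does not choose the outcome, the resulting bicriteria guarantee is $(1+\epsilon,1+1/\epsilon)$. These pairs form the curve $1/\alpha+1/\beta=1$.

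Known lower bounds are far from this curve. Approximations with $\alpha=1$ or $\beta=1$ would give approximations for Densest $k$-Subgraph~\cite{CZ,CMVZ,ACR19}. Under Feige's Random $\kappa$-AND Hypothesis, Chuzhoy \textit{et al.}~\cite{CMVZ} exclude $(C,1+\gamma_C)$ for each $C$ and some small $\gamma_C>0$.

Our lower bound starts from graph partitioning. Raghavendra, Steurer and Tulsiani~\cite{RST} proved that Balanced Separator has no constant approximation under the Small Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer~\cite{RS}. Under the same hypothesis, Manurangsi~\cite{Man} proved a gap for balanced bicliques, from which the symmetric case $(2-\epsilon,2-\epsilon)$ of our bound for WNVIP can also be deduced. A 2026 preprint of OpenAI~\cite{OAI} gives a proof that Uniform Sparsest Cut is NP-hard to approximate within any constant. Bonnet~\cite{Bonnet} and Rashkovits~\cite{Rash} observed that its positive instances have balanced cuts, and used this for treewidth and for Densest $k$-Subgraph.

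\subsection*{Our Contributions.}

\begin{enumerate}
\item We give a $(1+\epsilon,1+1/\epsilon)$-approximation for NVLDP, where both $\epsilon>0$ and $k$ are part of the input. In particular, $(2,2)$ replaces both $(2,4)$ for NVDP and $(4k,4k)$ for NVLDP. Thus arbitrary monotone downgrading admits the same bicriteria curve as vertex deletion. Unlike Burch \textit{et al.}, we do not promise that one of the two factors is $1$ in each run. (Section~\ref{sec:nvldp}, Appendix~\ref{app:alg})

\item The same algorithm decides whether $\opt=0$, for any number of levels. Its guarantee also matches the bicriteria integrality gap of the LP. (Appendix~\ref{app:lp})

\item We show that no pair with $1/\alpha+1/\beta>1$ is achievable unless $\mathrm P=\mathrm{NP}$, even for NFI or for NVIP with unit costs. This is conditional on the hardness of a separator problem, which we derive from SSEH and, separately, from the reduction in~\cite{OAI}. We have not verified that preprint. Given either premise and $\mathrm P\ne\mathrm{NP}$, each of these problems has an $(\alpha,\beta)$-approximation, for rational $\alpha,\beta\ge1$, \emph{if and only if} $1/\alpha+1/\beta\le1$. (Appendix~\ref{app:hard})
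\end{enumerate}

\section{Network Vertex Leveling Downgrading Problem (NVLDP)}
\label{sec:nvldp}

This section presents the algorithm behind our main result.

\begin{theorem}
\label{th:main}
There is a deterministic polynomial time algorithm that, given an instance of NVLDP and a rational $\alpha>1$, finds a map $L$ with $L(s)=L(t)=0$ and an $st$-cut $F$ such that
\[
c^L(F)\le\alpha\cdot\opt\qquad\text{and}\qquad r^L\le\frac{\alpha}{\alpha-1}\,b .
\]
In particular, NVDP and NVLDP have $(2,2)$-approximations.
\end{theorem}

\paragraph{LP Model for NVLDP.}
We use a compact form of the relaxation in~\cite{ACR19}. The variable $d_v$ is the distance of $v$ from the source. The variable $x_{i,j}(e)$ is the extent to which $e$ is cut with its tail at level $i$ and its head at level $j$. For $i\ge1$, the extent to which $v$ is at level $i$ is split into $p_i(v)$, for when $v$ is on the source side, and $q_i(v)$, for when it is on the sink side.
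\begin{align}
\min\quad&\sum_{e\in A(G)}\sum_{i,j=0}^k c_{i,j}(e)\,x_{i,j}(e)\notag\\
\text{s.t.}\quad&\sum_{v\in V(G)}\sum_{i=1}^k r_i(v)\bigl(p_i(v)+q_i(v)\bigr)\le b\label{LPb}\\
&d_v\le d_u+\sum_{i,j=0}^k x_{i,j}(uv)&&\forall uv\in A(G)\label{LPd}\\
&\sum_{j=0}^k x_{i,j}(uv)\le p_i(u)&&\forall uv\in A(G),\ i\ge1\label{LPp}\\
&\sum_{i=0}^k x_{i,j}(uv)\le q_j(v)&&\forall uv\in A(G),\ j\ge1\label{LPq}\\
&p_i(s)=q_i(s)=p_i(t)=q_i(t)=0&&\forall i\ge1\notag\\
&d_s=0,\quad d_t=1,\quad 0\le d\le1,\quad x,p,q\ge0.\notag
\end{align}
Fix an optimal solution $(x,p,q,d)$ of polynomial bit length, and let $c^*$ be its value. Appendix~\ref{app:lp} checks that $c^*\le\opt$. For $0\le i\le k$, define the tail sums
\[
P_v(i)=\sum_{i'>i}p_{i'}(v),\qquad Q_v(i)=\sum_{i'>i}q_{i'}(v).
\]
Both are nonincreasing in $i$ and vanish at $i=k$.

The rounding in~\cite{ACR19} views an arc as a path of pieces with lengths $x_{i,j}(e)$, contracts some pieces, and grows a ball around $s$. It loses once in the contraction, which is decided arc by arc. It loses again because one radius has to be good for both the cut and the budget. We also shorten distances before growing a ball, but we do so only across cuts that are too expensive as a whole. Afterwards \emph{every} radius is good for the cut, so the second loss does not occur.

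\paragraph{Pricing the Arcs.}
For an arc $e$, sort the pairs $(i,j)$ by nonincreasing $c_{i,j}(e)$. Starting at $0$, lay out consecutive intervals of lengths $x_{i,j}(e)$ in this order, each closed on the left and open on the right. The \emph{price function} $g_e:[0,\infty)\to[0,\infty)$ equals $c_{i,j}(e)$ on the interval of $(i,j)$, and equals $0$ after the last interval. It is a nonincreasing, right-continuous step function, and
\begin{equation}
\label{eq:area}
\sum_{e\in A(G)}\int_0^\infty g_e(z)\,dz=c^* .
\end{equation}
Thus $g_e(z)$ is the highest cost left on $e$ once the most expensive $z$ units of its length are discarded. The next lemma says when a choice of levels attains this price.

\begin{lemma}
\label{lem:price}
Let $e=uv$ be an arc, let $0\le i,j\le k$ and let $z\ge0$. If $P_u(i)+Q_v(j)<d_v-d_u-z$, then $c_{i,j}(e)\le g_e(z)$.
\end{lemma}

\paragraph{Trimming the Layers.}
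Let $0=a_0<a_1<\dots<a_\ell=1$ be the distinct values of $d$. For $1\le h\le\ell$, \emph{layer} $h$ has source side $S_h=\{v:d_v<a_h\}$, cut $F_h=\delta^+(S_h)$ and width $\lambda_h=a_h-a_{h-1}$.

We visit the layers in order and remove an amount $\omega_h\in[0,\lambda_h]$ from the width of layer $h$. Each arc $e$ keeps a counter $z_e$ of the total amount removed from the layers that it crosses, and its current price is $g_e(z_e)$. We trim a layer until the total price of its arcs is at most $\alpha c^*$ or its width is used up. The trimmed distances are
\[
D_v=\sum_{h:\,v\notin S_h}(\lambda_h-\omega_h).
\]

\paragraph{Bicriteria Approximation for NVLDP.}
For a radius $\tau\in[0,D_t)$, let $B_\tau=\{v:D_v\le\tau\}$. This ball contains $s$ but not $t$. The level of a vertex is determined by how close it is to the boundary of the ball:
\begin{equation}
\label{eq:levels}
L_\tau(v)=
\begin{cases}
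\min\{i:P_v(i)\le\tau-D_v\}&\text{if }v\in B_\tau,\\
\min\{j:Q_v(j)<D_v-\tau\}&\text{if }v\notin B_\tau .
\end{cases}
\end{equation}
Level $k$ always qualifies, so $L_\tau$ is well defined. Also $L_\tau(s)=L_\tau(t)=0$, because $P_s(0)=Q_t(0)=0$.

\begin{algorithm}[h]
\caption{Trimming and Ball-Growing Algorithm for NVLDP}\label{alg}
\begin{algorithmic}[1]
\REQUIRE an instance of NVLDP and a rational $\alpha>1$
\ENSURE a map $L$ and an $st$-cut $F$ with $c^L(F)\le\alpha c^*$ and $r^L\le\frac{\alpha}{\alpha-1}b$
\STATE solve the LP, form the price functions and layers, and set $z_e=0$ for all arcs $e$
\FOR{$h=1,\dots,\ell$}
\STATE let $\omega_h$ be the least $\omega\in[0,\lambda_h]$ such that $\omega=\lambda_h$ or $\sum_{e\in F_h}g_e(z_e+\omega)\le\alpha c^*$
\STATE increase $z_e$ by $\omega_h$ for every $e\in F_h$
\ENDFOR
\STATE compute $D$ and $T=\{D_v+P_v(i),\ D_v-Q_v(i): v\in V(G),\,0\le i\le k\}\cap[0,D_t)$
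\STATE choose $\tau\in T$ minimizing $r^{L_\tau}$
\STATE output $L=L_\tau$ and $F=\delta^+(B_\tau)$
\end{algorithmic}
\end{algorithm}

The analysis has three parts. Trimming leaves enough distance between $s$ and $t$, every radius gives a cheap cut, and an average radius gives a cheap downgrading.

\begin{lemma}
\label{lem:trim}
We have $D_t\ge1-1/\alpha$. If $c^*=0$, then $D_t=1$.
\end{lemma}

\begin{lemma}
\label{lem:cut}
For every $\tau\in[0,D_t)$, we have $c^{L_\tau}(\delta^+(B_\tau))\le\alpha c^*$.
\end{lemma}

\begin{lemma}
\label{lem:budget}
We have $\int_0^{D_t}r^{L_\tau}\,d\tau\le b$.
\end{lemma}

The idea for Lemma~\ref{lem:trim} is that trimming consumes the area under the price functions at a rate above $\alpha c^*$, while the total area is only $c^*$. For Lemma~\ref{lem:cut}, trimming brings the ends of an arc $e$ closer by exactly $z_e$, which is the slack that Lemma~\ref{lem:price} needs. For Lemma~\ref{lem:budget}, the radii that put $v$ at level $i$ lie in two intervals of total length $p_i(v)+q_i(v)$. None of these arguments depends on $k$. It remains to see that a good radius can be found efficiently.

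\begin{lemma}
\label{lem:time}
Algorithm~\ref{alg} runs in polynomial time, and the radius it chooses minimizes $r^{L_\tau}$ over all $\tau\in[0,D_t)$.
\end{lemma}

Lemmas~\ref{lem:price}--\ref{lem:time} are proved in Appendix~\ref{app:alg}. They give Theorem~\ref{th:main} as follows. By Lemma~\ref{lem:cut}, the output has $c^L(F)\le\alpha c^*\le\alpha\cdot\opt$. By Lemmas~\ref{lem:budget} and~\ref{lem:time}, it has $r^L\le b/D_t$, which is at most $\frac{\alpha}{\alpha-1}b$ by Lemma~\ref{lem:trim}.

\newpage
\appendix

\section{Validity of Algorithm~\ref{alg}}
\label{app:alg}

Below, $z_e^h$ is the counter of $e$ after layer $h$, with $z^0_e=0$. We write $z_e=z_e^\ell=\sum_{h:\,e\in F_h}\omega_h$ for its final value. The least $\omega$ in Step~3 exists because the price functions are right-continuous step functions.

\begin{proof}[of Lemma~\ref{lem:price}]
Let $m=\sum_{i'\le i,\,j'\le j}x_{i',j'}(e)$. Any pair $(i',j')$ missing from this sum has $i'>i$ or $j'>j$. Constraints (\ref{LPd}), (\ref{LPp}) and (\ref{LPq}) therefore give
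\begin{align*}
d_v-d_u&\le m+\sum_{i'>i}\sum_{j'=0}^k x_{i',j'}(e)+\sum_{j'>j}\sum_{i'=0}^k x_{i',j'}(e)\\
&\le m+P_u(i)+Q_v(j).
\end{align*}
With the hypothesis of the lemma, this yields $z<m$. In the definition of $g_e$, the pairs of cost at least $c_{i,j}(e)$ come first. By monotonicity they include every pair counted in $m$, so their intervals cover $[0,m)$. Hence $g_e(z)\ge c_{i,j}(e)$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:trim}]
The sink lies in no $S_h$, so $D_t=1-\sum_h\omega_h$. If $c^*=0$, then every $g_e$ is identically zero, and so every $\omega_h$ is zero.

Suppose $c^*>0$. By the minimality of $\omega_h$, we have $\sum_{e\in F_h}g_e(z_e^{h-1}+\omega)>\alpha c^*$ for all $\omega\in[0,\omega_h)$. Integrate this over $\omega$. Since $z_e^h-z_e^{h-1}$ is $\omega_h$ for $e\in F_h$ and $0$ for other arcs, we get
\[
\alpha c^*\omega_h\le\sum_{e\in A(G)}\int_{z_e^{h-1}}^{z_e^h}g_e(z)\,dz .
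\]
Summing over $h$ and using (\ref{eq:area}),
\[
\alpha c^*\sum_{h=1}^\ell\omega_h\le\sum_{e\in A(G)}\int_0^{z_e}g_e(z)\,dz\le c^* .
\]
Thus $\sum_h\omega_h\le1/\alpha$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:cut}]
Let $a'_h=\sum_{h'\le h}(\lambda_{h'}-\omega_{h'})$. Then $0=a'_0\le a'_1\le\dots\le a'_\ell=D_t$, and a vertex with $d_v=a_h$ has $D_v=a'_h$. Given $\tau$, let $h$ be the index with $a'_{h-1}\le\tau<a'_h$. Then $B_\tau=S_h$ and $\omega_h<\lambda_h$. So Step~3 stopped at layer $h$ because the total price had become small enough. Counters only increase and price functions are nonincreasing, so
\begin{equation}
\label{eq:cheap}
\sum_{e\in F_h}g_e(z_e)\le\sum_{e\in F_h}g_e(z_e^h)\le\alpha c^* .
\end{equation}

Take $e=uv\in F_h$. As $d_u<d_v$, every $S_{h'}$ that omits $u$ also omits $v$. Those that omit $v$ but contain $u$ are exactly the ones with $e\in F_{h'}$. Therefore
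\[
D_v-D_u=\sum_{h':\,e\in F_{h'}}(\lambda_{h'}-\omega_{h'})=d_v-d_u-z_e .
\]
Let $i=L_\tau(u)$ and $j=L_\tau(v)$. Since $u\in B_\tau$ and $v\notin B_\tau$, definition (\ref{eq:levels}) gives
\[
P_u(i)+Q_v(j)<(\tau-D_u)+(D_v-\tau)=d_v-d_u-z_e .
\]
By Lemma~\ref{lem:price}, $c_{i,j}(e)\le g_e(z_e)$. Now sum over $F_h=\delta^+(B_\tau)$ and apply (\ref{eq:cheap}).\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:budget}]
Fix a vertex $v$ and a level $i\ge1$, and suppose $L_\tau(v)=i$. Then $i$ satisfies the condition in (\ref{eq:levels}) and $i-1$ does not. According to whether $v\in B_\tau$ or not,
\[
D_v+P_v(i)\le\tau<D_v+P_v(i-1)\quad\text{or}\quad D_v-Q_v(i-1)\le\tau<D_v-Q_v(i).
\]
These intervals have lengths $p_i(v)$ and $q_i(v)$. Since $r_0(v)=0$, Constraint (\ref{LPb}) gives
\[
\int_0^{D_t}r^{L_\tau}\,d\tau\le\sum_{v\in V(G)}\sum_{i=1}^k r_i(v)\bigl(p_i(v)+q_i(v)\bigr)\le b,
\]
as claimed.\qed
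\end{proof}

\begin{proof}[of Lemma~\ref{lem:time}]
The LP has polynomial size, as the input lists $(k+1)^2$ costs for each arc. Each $g_e$ has at most $(k+1)^2$ breakpoints. The value $\omega_h$ is $0$, or $\lambda_h$, or $y-z_e^{h-1}$ for a breakpoint $y$ of some $g_e$ with $e\in F_h$. We find it by trying these candidates, and there are fewer than $n$ layers. Let $\Delta$ be a common denominator of the LP solution. By induction on $h$, all the numbers $\omega_h$ and $z_e^h$ are multiples of $1/\Delta$ in $[0,1]$, so bit lengths stay polynomial.

The pair $(B_\tau,L_\tau)$ depends only on which of the numbers $D_v+P_v(i)$ and $D_v-Q_v(i)$ are at most $\tau$. Note that these include every $D_v$, and in particular $D_s=0$. So the pair does not change if $\tau$ is rounded down to the nearest element of $T$. Finally, $|T|\le2n(k+1)$.\qed
\end{proof}

\section{Appendix for NVLDP}
\label{app:lp}

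\subsection{Validity of the LP}

\begin{lemma}
\label{lem:valid}
The LP is feasible and $c^*\le\opt$.
\end{lemma}

\begin{proof}
Let $(L,F)$ be an optimal solution of NVLDP, and let $S$ be the set of vertices reachable from $s$ in $G\setminus F$. Then $t\notin S$ and $\delta^+(S)\subseteq F$. Set $d_v=1$ for $v\notin S$, and $x_{L(u),L(v)}(uv)=1$ for $uv\in\delta^+(S)$. For each $v$ with $L(v)\ge1$, set $p_{L(v)}(v)=1$ if $v\in S$ and $q_{L(v)}(v)=1$ otherwise. Set all other variables to zero.

The left side of (\ref{LPb}) is $r^L\le b$. Constraint (\ref{LPd}) holds because $d$ increases only along arcs of $\delta^+(S)$. Constraints (\ref{LPp}) and (\ref{LPq}) hold because these arcs have their tails in $S$ and their heads outside $S$. The objective value is $c^L(\delta^+(S))\le\opt$.\qed
\end{proof}

\subsection{Detecting Zero in NVLDP}

The following extends the zero test of~\cite[Theorem~1]{ACR19} from $k=1$ to all $k$.

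\begin{corollary}
An instance of NVLDP has $\opt=0$ if and only if $c^*=0$. In that case, Algorithm~\ref{alg} finds a cut of cost zero without exceeding the budget.
\end{corollary}

\begin{proof}
If $\opt=0$, then $c^*=0$ by Lemma~\ref{lem:valid}. If $c^*=0$, then $D_t=1$ by Lemma~\ref{lem:trim}. Lemmas~\ref{lem:cut}--\ref{lem:time} then give $c^L(F)=0$ and $r^L\le b$.\qed
\end{proof}

\subsection{Integrality Gap}

\begin{lemma}
Let $\alpha,\beta\ge1$ and $1/\alpha+1/\beta>1$. There is an instance of NVDP in which no solution has both $c^L(F)\le\alpha c^*$ and $r^L\le\beta b$.
\end{lemma}

\begin{proof}
Choose a rational $\rho$ with $1-1/\beta<\rho<1/\alpha$. Take the path $s,v,t$ with $r_1(v)=1$ and $b=1-\rho$. Both arcs cost $0$ if $v$ is downgraded and $1$ otherwise. The solution whose nonzero entries are $d_t=1$, $x_{0,0}(vt)=\rho$ and $x_{1,0}(vt)=p_1(v)=1-\rho$ shows that $c^*\le\rho$. If $v$ is downgraded, then $r^L=1>\beta b$. Otherwise $c^L(F)\ge1>\alpha c^*$.\qed
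\end{proof}

\section{Hardness Results}
\label{app:hard}

We reduce from the following gap version of Balanced Separator.

\begin{definition}
\textbf{GapSep$(K,\eta,\gamma)$.} The input is an undirected graph $J$ with nonnegative rational edge weights $w$, and a rational probability distribution $\pi$ on $V(J)$. The task is to distinguish the following cases.
\begin{description}
\item[Yes:] Some $U\subseteq V(J)$ has $\eta\le\pi(U)\le1/2$ and $w(\delta(U))\le\pi(U)$.
\item[No:] Every $U\subseteq V(J)$ has $w(\delta(U))\ge K\bigl(\pi(U)(1-\pi(U))-\gamma\bigr)$.
\end{description}
\textbf{Hypothesis (H)} is the statement that for every $K>0$ there is an $\eta>0$ such that GapSep$(K,\eta,\gamma)$ is NP-hard for every $\gamma>0$.
\end{definition}

Section~\ref{app:premise} derives (H) from SSEH, and also from the reduction in~\cite{OAI}.

\begin{theorem}
\label{th:hard}
Assume (H), and let $\alpha,\beta\ge1$ be constants with $1/\alpha+1/\beta>1$. Unless $\mathrm P=\mathrm{NP}$, neither NFI nor undirected NVIP with unit costs has an $(\alpha,\beta)$-approximation. The same then holds for WNVIP, for NVDP, and for NVLDP with any fixed $k\ge1$.
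\end{theorem}

The table compares earlier algorithms with the resulting exact range.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Problem & Earlier guarantee & Achievable pairs, given (H) and $\mathrm P\neq\mathrm{NP}$\\ \hline
NFI, WNVIP & $1/\alpha+1/\beta\le1$ \cite{Burch,CMVZ} & exactly $1/\alpha+1/\beta\le1$\\ \hline
NVDP & $(2,4)$ \cite{ACR23} & exactly $1/\alpha+1/\beta\le1$\\ \hline
NVLDP & $(4k,4k)$ \cite{ACR19} & exactly $1/\alpha+1/\beta\le1$\\ \hline
\end{tabular}
\end{center}

The reduction charges the mass of the sink side to the budget and the mass of the source side to the cut. An algorithm that beats the curve cannot afford to put nearly all the mass on either side, so it has to find a balanced separator. To cover every pair $(\alpha,\beta)$, we must first prescribe the mass of the separator in the Yes case.

Fix a rational $\rho$ with $1-1/\beta<\rho<1/\alpha$. Then $0<\rho<1$, $\alpha\rho<1$ and $\beta(1-\rho)<1$. So we can fix a rational $\xi>0$ with
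\begin{equation}
\label{eq:params}
\alpha(\rho+3\xi)\le1-2\xi\qquad\text{and}\qquad\beta(1-\rho+\xi)\le1-\xi .
\end{equation}

\subsection{Prescribing the Size of the Separator}

\begin{lemma}
\label{lem:gap}
Assume (H). Given an undirected graph on a vertex set $X$, with rational edge weights $\kappa$ in $[0,1]$ and a rational probability distribution $\mu$ on $X$, it is NP-hard to distinguish the following cases.
\begin{description}
\item[Yes:] Some $S\subseteq X$ has $\mu(X\setminus S)\le1-\rho$ and $\mu(S)+\kappa(\delta(S))\le\rho+2\xi$.
\item[No:] No $S\subseteq X$ has both $\mu(X\setminus S)\le1-\xi$ and $\mu(S)+\kappa(\delta(S))\le1-\xi$.
\end{description}
\end{lemma}

\begin{proof}
Let $K=4/\xi^2$ and take $\eta$ from (H). Choose an integer $N\ge1$ with $(1-\eta)^N\le\xi$, and let $\gamma=\xi/(4N)$. All of these are constants.

Given an instance $(J,w,\pi)$ of GapSep$(K,\eta,\gamma)$, we form its $N$th Cartesian power. Let $X=V(J)^N$ and let $\mu=\pi^N$ be the product distribution. Join $x$ and $x'$ if they differ in exactly one coordinate $i$ and $x_ix'_i$ is an edge of $J$. Give this edge the weights
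\[
w'(xx')=w(x_ix'_i)\prod_{j\ne i}\pi(x_j),\qquad\kappa(xx')=\min\{1,\xi\,w'(xx')\}.
\]
For $S\subseteq X$, a coordinate $i$ and $y\in V(J)^{N-1}$, let $S_{i,y}\subseteq V(J)$ be the set of vertices whose insertion into $y$ at position $i$ gives a member of $S$. Then
\begin{equation}
\label{eq:sections}
w'(\delta(S))=\sum_{i=1}^N\mathbb E_{y\sim\pi^{N-1}}\bigl[w(\delta(S_{i,y}))\bigr].
\end{equation}

\paragraph{The Yes Case.}
Let $U$ be the promised set and let $u=\pi(U)\in[\eta,1/2]$. For $x\in X$, let $\sigma(x)\in\{0,1\}^N$ record which coordinates of $x$ lie in $U$. Under $\mu$ these bits are independent, and each takes any given value with probability at most $1-u$. So each string has probability at most $(1-\eta)^N\le\xi$. Order the strings lexicographically, and let $\sigma^*$ be the first one for which $S=\{x:\sigma(x)\le\sigma^*\}$ has $\mu(S)\ge\rho$. Then $\rho\le\mu(S)\le\rho+\xi$.

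Each $S_{i,y}$ is one of $\emptyset$, $U$, $V(J)\setminus U$ and $V(J)$. It is $\emptyset$ or $V(J)$ unless the first $i-1$ bits determined by $y$ agree with those of $\sigma^*$. This agreement has probability at most $(1-u)^{i-1}$. By (\ref{eq:sections}),
\[
w'(\delta(S))\le w(\delta(U))\sum_{i\ge1}(1-u)^{i-1}=\frac{w(\delta(U))}{u}\le1 .
\]
Hence $\kappa(\delta(S))\le\xi$, and $S$ has the required properties.

\paragraph{The No Case.}
We use the standard argument that Cartesian powers preserve expansion (see, e.g.,~\cite{HT}). The Efron--Stein inequality~\cite{Steele} says that a function $f$ of independent variables satisfies $\mathrm{Var}(f)\le\sum_i\mathbb E[\mathrm{Var}_i(f)]$, where $\mathrm{Var}_i$ is the variance over the $i$th variable with the others fixed. For the indicator function of $S$, it reads
\[
\mu(S)(1-\mu(S))\le\sum_{i=1}^N\mathbb E_y\bigl[\pi(S_{i,y})(1-\pi(S_{i,y}))\bigr].
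\]
Applying the No condition of GapSep to each term of (\ref{eq:sections}) therefore gives
\[
w'(\delta(S))\ge K\bigl(\mu(S)(1-\mu(S))-N\gamma\bigr).
\]
Suppose that $\mu(X\setminus S)\le1-\xi$ and $\mu(S)+\kappa(\delta(S))\le1-\xi$. Then $\xi\le\mu(S)\le1-\xi$, so $\mu(S)(1-\mu(S))\ge\xi/2$ and $w'(\delta(S))\ge K\xi/4=1/\xi$. It follows that $\kappa(\delta(S))\ge\min\{1,\xi\,w'(\delta(S))\}=1$, a contradiction.\qed
\end{proof}

\subsection{Reductions to Interdiction}

\begin{proof}[of Theorem~\ref{th:hard}]
Let $(X,\kappa,\mu)$ be an instance from Lemma~\ref{lem:gap}. For each problem, we give two bounds that an $(\alpha,\beta)$-approximation must meet in the Yes case and that no solution meets in the No case.

\paragraph{NFI.}
Add vertices $s$ and $t$, each adjacent to all of $X$. Let $b=1-\rho$, and use the following costs.
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
Edge & $sx$ & $xx'$ & $xt$\\ \hline
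Interdiction cost & $\mu(x)$ & $1$ & $1$\\ \hline
Cut cost & $1$ & $\kappa(xx')$ & $\mu(x)$\\ \hline
\end{tabular}
\end{center}
In the Yes case, interdict $sx$ for all $x\notin S$. This is within the budget, and the cut with source side $S\cup\{s\}$ then costs at most $\rho+2\xi$. By (\ref{eq:params}), an $(\alpha,\beta)$-approximation returns a solution whose interdiction cost and cut cost are both at most $1-\xi$.

Conversely, take any solution that meets these two bounds, and let $S\cup\{s\}$ be the set of vertices still reachable from $s$. Only edges at $s$ can have been interdicted, and no edge at $s$ can have been cut. So $sx$ is interdicted for each $x\notin S$, which gives $\mu(X\setminus S)\le1-\xi$. The cut contains the edges $xt$ with $x\in S$ and the edges between $S$ and $X\setminus S$, which gives $\mu(S)+\kappa(\delta(S))\le1-\xi$. So we are not in the No case.

\paragraph{NVIP with Unit Costs.}
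As in~\cite{ACR19}, large cliques play the role of vertices that cannot be deleted. Let $Z=\lceil(|X|+1)^2/\xi\rceil$, and build the following undirected graph of polynomial size.
\begin{itemize}
\item For each $x\in X\cup\{s,t\}$, create a clique $C_x$ on $(|X|+2)Z^2$ new vertices. Join the source $s$ to all of $C_s$, and the sink $t$ to all of $C_t$.
\item For each $x\in X$, create $\lceil Z\mu(x)\rceil$ \emph{connectors} of $x$. Each is a new vertex adjacent to all of $C_s\cup C_x$.
\item For each $x\in X$, add $\lceil Z^2\mu(x)\rceil$ edges between $C_x$ and $C_t$. For each edge $xx'$, add $\lceil Z^2\kappa(xx')\rceil$ edges between $C_x$ and $C_{x'}$. Call these edges \emph{links}. At most $|X|Z^2$ links meet any clique, so we can choose them to form a matching.
\end{itemize}
The budget is $b=\lfloor Z(1-\rho+\xi)\rfloor$.

In the Yes case, delete the connectors of all $x\notin S$. Their number is an integer that is at most $Z(1-\rho)+|X|$, so it is at most $b$. Put $s$ and $C_s$ on the source side, together with the cliques and connectors of all $x\in S$. Only links cross this cut, and there are at most $Z^2(\rho+2\xi)+|X|+|X|^2\le Z^2(\rho+3\xi)$ of them. By (\ref{eq:params}), an $(\alpha,\beta)$-approximation deletes at most $(1-\xi)Z$ vertices and cuts at most $(1-2\xi)Z^2$ edges.

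Conversely, take any solution that meets these two bounds, and let its source side be the set of vertices still reachable from $s$. Each clique keeps more than $Z^2$ vertices, so its survivors all lie on one side. For the same reason, those of $C_s$ lie on the source side and those of $C_t$ lie on the sink side. Let $S$ be the set of $x\in X$ for which the survivors of $C_x$ lie on the source side.

A surviving connector of some $x\notin S$ would have more than $Z^2$ neighbors on each side, which is impossible. So all such connectors are deleted, and $\mu(X\setminus S)\le1-\xi$. Because the links form a matching, the deletions destroy at most $Z\le\xi Z^2$ of them. Hence
\[
Z^2\bigl(\mu(S)+\kappa(\delta(S))\bigr)\le(1-2\xi)Z^2+\xi Z^2=(1-\xi)Z^2 ,
\]
and again we are not in the No case.

The last sentence of the theorem follows from the three relations listed in the introduction.\qed
\end{proof}

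\subsection{Two Sources for Hypothesis (H)}
\label{app:premise}

In a weighted graph, normalize the weights so that the weighted degrees sum to $1$. The \emph{volume} $\pi(U)$ is the total degree of $U$, and the \emph{expansion} of $U$ is $w(\delta(U))/\pi(U)$. SSEH~\cite{RS} asserts that for every $\zeta>0$ there is a $\zeta'>0$ for which it is NP-hard to distinguish graphs in which some set of volume $\zeta'$ has expansion at most $\zeta$ from graphs in which all such sets have expansion at least $1-\zeta$. We use the following consequence, which is the case $q=2$, $\gamma=\epsilon$ of the cited theorem.

\begin{theorem}[\cite{RST}, Theorem 3.5 of the full version]
\label{th:rst}
Assume SSEH. For every sufficiently small $\epsilon>0$, it is NP-hard to distinguish the following cases for a weighted graph.
\begin{description}
\item[Yes:] Some set of volume $1/2$ has expansion at most $\epsilon+o(\epsilon)$.
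\item[No:] Every $U$ with $0<\pi(U)\le1/2$ has $w(\delta(U))\ge\Pr[\Gamma\ge\theta>\Gamma']-\epsilon$. Here $\Gamma,\Gamma'$ are jointly Gaussian, standard, with correlation $1-\epsilon/2$, and $\theta\ge0$ is defined by $\Pr[\Gamma\ge\theta]=\pi(U)$.
\end{description}
\end{theorem}

\begin{lemma}
SSEH implies (H).
\end{lemma}

\begin{proof}
Take $\eta=1/2$, and let $K$ and $\gamma$ be given. We may assume $\gamma<1/2$. Take an instance from Theorem~\ref{th:rst} with $\epsilon\le1$ small, keep $\pi$, and divide $w$ by $2\epsilon$. The Yes condition of GapSep holds once $\epsilon+o(\epsilon)\le2\epsilon$.

The No condition of GapSep is unchanged by complementing $U$, and it is trivial if $\pi(U)<\gamma$. So let $\gamma\le\pi(U)\le1/2$. Then $\theta$ lies in a bounded range that depends only on $\gamma$. Write $\Gamma'=(1-\epsilon/2)\Gamma+\sqrt{\epsilon-\epsilon^2/4}\,\Gamma''$, where $\Gamma''$ is a standard Gaussian independent of $\Gamma$. If $\theta\le\Gamma\le\theta+\sqrt\epsilon$ and $\Gamma''\le-2$, then $\Gamma'\le\theta+\sqrt\epsilon-\sqrt{2\epsilon}<\theta$. This event has probability at least $c_\gamma\sqrt\epsilon$, for some $c_\gamma>0$ depending only on $\gamma$. The rescaled weight of $\delta(U)$ is thus at least $(c_\gamma\sqrt\epsilon-\epsilon)/(2\epsilon)$, which exceeds $K$ for small $\epsilon$.\qed
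\end{proof}

The second source involves no complexity hypothesis. The following statement is extracted from the reduction of OpenAI~\cite[Sections~8.2--8.4]{OAI} by Bonnet~\cite[Lemma~3 and its proof]{Bonnet}; see also~\cite{Rash}. These are recent preprints, and we take the statement as a premise.

\begin{quote}
$(\ast)$ There is a constant $\eta>0$ such that, for every integer $h\ge1$, the following two cases are NP-hard to distinguish for a graph with $\nu$ vertices and nonnegative rational edge weights $w$. In the first, some cut of weight at most $1$ has at least $\eta\nu$ vertices on each side. In the second, $w(\delta(U))\ge h|U|(\nu-|U|)/\nu^2$ for every vertex set $U$.
\end{quote}

\begin{lemma}
Statement $(\ast)$ implies (H).
\end{lemma}

\begin{proof}
Given $K$, take $h\ge K/\eta$. Let $\pi$ be uniform, and multiply $w$ by $\eta$. In the first case, the smaller side $U$ of the cut has $w(\delta(U))\le\eta\le\pi(U)\le1/2$. In the second case, every $U$ has $w(\delta(U))\ge K\pi(U)(1-\pi(U))$, which implies the No condition for every $\gamma>0$.\qed
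\end{proof}

\end{document}
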